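# The de Rham realization of the abelian polylogarithm in families

Claude

*Autonomous unpublished manuscript*

## Introduction

The polylogarithm of an abelian scheme is a cohomology class singled out by its residue. The definition provides no representative, and arithmetic applications usually begin by finding one.

### Elliptic curves

The class was introduced by Beilinson and Levin [BL]. Bannai, Kobayashi and Tsuji [BKT] wrote down its de Rham realization on a single curve. Scheider [Sch] constructed the logarithm sheaves from the Poincaré bundle and treated the universal family. Let $J$ be Kronecker's Jacobi form. His main theorem [Sch, Thm. 3.8.3] says that the analytified $D$-variant of the polylogarithm is represented by the expansion at $w=0$ of

$$\Big(dz-\frac{d\tau}{2\pi i}\,\partial_w\Big)\Big(D^2J(z,-w,\tau)-D\,J(Dz,-w/D,\tau)\Big).\tag{1}$$

Sprang [Sp] made this algebraic, for elliptic curves over a smooth base in characteristic zero. Both authors point to higher dimension as a next problem.

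### Higher dimension

For abelian schemes of relative dimension $g$ the polylogarithm is due to Wildeshaus [Wi]. Blottière [Bl] proved that it is represented topologically by Levin's currents [Lev], which are not holomorphic. Kings and Sprang [KS] constructed an algebraic class with values in *relative* $g$-forms and computed it by such currents; see also [Ga] and [Du]. On algebraic tori, the polylogarithm has been related to a Čech cocycle made of generating functions of cones [BHYY], [B+]. For abelian schemes with $g\ge2$ we know of no holomorphic analogue of (1) in the literature, and of no algebraic description of the absolute class.

### Outline of the work

We extend formula (1) to all abelian schemes over smooth complex varieties. We extend Sprang's theorem to all dimensions and all characteristics, including mixed characteristic. We also show that one feature of (1), its modularity, cannot be kept by a formula of our type when $g\ge2$.

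## Overview

Let $S$ be smooth over a noetherian scheme $S_0$, and let $X/S$ be an abelian scheme of relative dimension $g$. Let $D\ge2$ be invertible on $S$, and put $U=X\setminus X[D]$. Let $f$ be a horizontal function of trace zero on $X[D]$. The $D$-variant is the case $f_D=D^{2g}1_{\{0\}}-1$.

In Section 1 we set up the logarithm sheaves $\mathcal L_n$ without denominators. In Section 2 we define a canonical operator $\Lambda$ from relative to absolute $g$-forms and apply it to the Kings–Sprang class $\kappa_f$.

**Theorem A** (Thm. 2.3). *The class $\Lambda\kappa_f\in\lim_nH^{g-1}(U,\Omega^g_{X/S_0}\otimes\mathcal L_n)$ is closed. It determines a de Rham class of degree $2g-1$, and this class is the polylogarithm $\mathrm{pol}_f$.*

For projective $X$ over an affine base, a cocycle for $\kappa_f$ comes from a finite linear system (Prop. 2.4).

In Section 3 we work over $\mathbb C$. For $g\ge2$ every holomorphic form on $U$ extends to $X$, so some auxiliary variable is needed. Ours is a theta function $s=\sum_{\nu\in\mathbb Z^g}s_\nu$ of order three with $s(0)=0$ and $s(z)\ne0$, taken up to scalars. These theta functions form a bundle of affine spaces, which does not change the cohomology. Write $\mathbf e(x)=e^{2\pi ix}$. For a nonzero characteristic $(\rho,\sigma)$ put

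$$K_{\rho,\sigma}=\frac{(2\pi i)^g}{s^g}\sum_{\substack{k,\nu_1,\dots,\nu_g\in\mathbb Z^g\\ r\in\rho+\mathbb Z^g}}\chi(\nu_1-3k,\dots,\nu_g-3k;r)\,\mathbf e\big(-r\cdot(z+\tau k)-k\cdot(w+\sigma)\big)\,s_{\nu_1}ds_{\nu_2}\wedge\dots\wedge ds_{\nu_g}.$$

Here $\chi$ is the signed indicator function of a half-open parallelepiped. Let $K_f$ be the combination of these series given by the finite Fourier expansion of $f$.

**Theorem B** (Thm. 3.7). *Over the universal cover of the base, $\mathrm{pol}_f$ is represented by the expansion at $w=0$ of the closed holomorphic $(2g-1)$-form*

$$K_f\wedge\bigwedge_{j=1}^g\Big(dz_j-\frac1{2\pi i}\sum_md\tau_{jm}\,\partial_{w_m}\Big),$$

*where the derivatives act on $K_f$. This property determines $\mathrm{pol}_f$.*

For $g=1$ this is (1), by Rem. 3.8.

**Theorem C** (Thm. 3.9). *For $g\ge2$, no closed holomorphic form on this affine bundle over Siegel space has residue $f_D$ and is invariant under a congruence subgroup.*

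We also compute the leading Hodge component of the specialization along torsion sections (Cor. 3.2). For $g\ge2$ we do not claim a closed formula for the whole Eisenstein class.

Several ingredients are borrowed. The Koszul argument and the universal property in Section 1 are those of [BL] and [Sch, 1.2, 1.3]. The idea of lifting relative forms algebraically is Sprang's for $g=1$. Lemma 3.3 (i) is a form of the Shintani cocycle relation, see [Hi], [CDG], [BHYY]. Kernels on affine bundles go back to Leray [Ler], and indefinite theta series on abelian varieties occur in another role in [Fu]. Theorem C rests on the non-vanishing of an Eisenstein class near the boundary. This subject is treated in [Fa] and [Lem]; we prove the case we need directly.

## 0 Preliminaries and notation

Fix a noetherian scheme $S_0$, a smooth separated $S_0$-scheme $S$ of finite type, and an abelian scheme $\pi:X\to S$ of relative dimension $g\ge1$ with zero section $\epsilon$. Forms and connections over $S_0$ are called *absolute*, and those over $S$ *relative*. We write $\Omega^p_X$ and $\Omega^p_S$ for absolute forms.

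Let $D\ge2$ be invertible on $S$. Put $Z=X[D]$ and $U=X\setminus Z$. Fix $f\in\Gamma(Z,\mathcal O_Z)$ with $df=0$ in $\Omega^1_{Z/S_0}$ and $\mathrm{tr}_{Z/S}f=0$.

Inverse systems are treated as pro-objects. Recall that $\lim$ is left exact on pro-groups.

### 0.1 The Poincaré bundle

Let $Y$ be the dual abelian scheme and $Y^\natural$ its universal vectorial extension. Let $Y_n$ and $Y_n^\natural$ be the $n$-th infinitesimal neighbourhoods of their zero sections. Restrict the Poincaré bundle to $X\times_SY_n$, respectively $X\times_SY_n^\natural$, and push it forward to $X$. This gives vector bundles $\mathcal P_n$ and $\mathcal L_n$, a relative integrable connection on $\mathcal L_n$, and a map $\iota:\mathcal P_n\to\mathcal L_n$.

The fibres $\epsilon^*\mathcal P_n=\mathcal O_{Y_n}$ and $\epsilon^*\mathcal L_n=\mathcal O_{Y_n^\natural}$ contain the section $1$. The powers of the augmentation ideals filter the two bundles. The quotients are $\pi^*\mathrm{Sym}^k\omega_Y$ and $\pi^*\mathrm{Sym}^k\mathcal H$ for $0\le k\le n$, where $\omega_Y=(\mathrm{Lie}\,Y)^\vee$ and $\mathcal H=(\mathrm{Lie}\,Y^\natural)^\vee$.

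We use three facts, valid over any base.

**(F1)** $R^\bullet\pi_*\mathcal O_X$ and $H^\bullet_{\rm dR}(X/S)$ are the exterior algebras on their locally free parts of degree one [BBM, 2.5].

**(F2)** Sending a first-order deformation of the trivial bundle to its extension class gives isomorphisms $\mathrm{Lie}\,Y\simeq R^1\pi_*\mathcal O_X$ and $\mathrm{Lie}\,Y^\natural\simeq H^1_{\rm dR}(X/S)$ [MM, Ch. I]. So these isomorphisms are the extension classes of $\mathcal P_1$ and $\mathcal L_1$.

**(F3)** The pullbacks of the Poincaré bundle by $[D]\times\mathrm{id}$ and $\mathrm{id}\times[D]$ are isomorphic, together with rigidification and connection [Sch, Prop. 2.5.1].

A vector bundle on $X$ is *unipotent of length $n$* if it has a filtration with $n+1$ quotients, each pulled back from a vector bundle on $S$. For a bundle with relative integrable connection, we require the filtration to be horizontal and the quotients to carry their canonical connections. The bundle $\Omega_X^p$ is unipotent of length $p$, and lengths add under tensor products.

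### 0.2 Residues

Let $\mathcal F$ be a vector bundle on $X$. Local equations $t_1,\dots,t_g$ of $Z$ form a regular sequence, so $\underline H^q_Z(\mathcal F)=0$ for $q\ne g$. Put $dt=dt_1\wedge\dots\wedge dt_g$.

Let $v$ be a section of $\mathcal F|_Z$ and $\tilde v$ a local extension. The boundary of the Čech cocycle $\tilde v\,dt/(t_1\cdots t_g)$ depends only on $v$. This defines

$$\delta(v)\in H^g_Z(X,\Omega^g_X\otimes\mathcal F).$$

Its image in relative forms is denoted $\delta^{\rm rel}(v)$.

Suppose that $\mathcal F$ has an absolute integrable connection. Then $\mathbb H^{2g}_Z(X,\Omega_X^{\ge g}\otimes\mathcal F)$ is the kernel of $\nabla$ on $H^g_Z(X,\Omega_X^g\otimes\mathcal F)$. We make this identification compatibly with the boundary maps from $U$, and use the differential $\check\delta+(-1)^q\nabla$ on Čech $q$-cochains.

If $v$ is horizontal, then $\nabla\tilde v\wedge dt$ has coefficients in the ideal of $Z$, so $\nabla\delta(v)=0$. Hence $\delta(v)$ gives a de Rham class with supports in $Z$. A class in $H^{2g-1}_{\rm dR}(U/S_0,\mathcal F)$ *has residue $v$* if this is its boundary. In characteristic zero this is the usual residue of the Gysin sequence, with a definite choice of sign.

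Over $\mathbb C$ we compute residues by Leray's formula [Ler]. Let $t$ be coordinates near $0\in\mathbb C^g$. The manifold $Q=\{(t,\xi):\sum\xi_it_i=1\}$ is a bundle of affine spaces over a punctured neighbourhood of $0$. For holomorphic $G$, the closed form

$$G(t)\sum_{(i_1,\dots,i_g)\in\mathfrak S_g}\mathrm{sgn}(i)\,\xi_{i_1}d\xi_{i_2}\wedge\dots\wedge d\xi_{i_g}\wedge dt\tag{0.1}$$

has residue $G(0)$. Indeed, integration over the simplices $\xi_i=x_i/t_i$, $x_i\ge0$, $\sum x_i=1$, turns it into the Čech cocycle $G\,dt/(t_1\cdots t_g)$. Its period on a small sphere is $\pm(2\pi i)^gG(0)$.

## 1 The logarithm sheaves over an arbitrary base

We check that the formalism of the logarithm sheaves holds integrally, including the absolute connection.

### 1.1 Cohomology

**Lemma 1.1.**

*(i) For $q<g$ the transition maps of the systems $R^q\pi_*\mathcal P_n$ and $R^q\pi_*\mathcal L_n$ are zero. The map $R^g\pi_*\mathcal P_n\to R^g\pi_*\mathcal O_X$ is an isomorphism.*

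*(ii) For $q<2g$ the transition maps of the system $H^q_{\rm dR}(X/S,\mathcal L_n)$ are zero.*

*(iii) We have $\pi_*\mathcal P_n^\vee=\mathcal O_S$, and $R^1\pi_*\mathcal P_{n-1}^\vee\to R^1\pi_*\mathcal P_n^\vee$ is zero. The same holds for the relative de Rham cohomology of the $\mathcal L_n^\vee$.*

*Proof.* Let $H$ be $R^1\pi_*\mathcal O_X$ or $H^1_{\rm dR}(X/S)$, according to the cohomology theory, and let $h$ be its rank. Let $\mathfrak g$ be $\mathrm{Lie}\,Y$ or $\mathrm{Lie}\,Y^\natural$, according to the bundle.

By (F1), the first page of the spectral sequence of the filtration consists of the $\bigwedge^qH\otimes\mathrm{Sym}^k\mathfrak g^\vee$ with $k\le n$. The differential is linear over $\mathrm{Sym}\,\mathfrak g^\vee$. By (F2) it is multiplication by the element of $H\otimes\mathfrak g^\vee$ given by the natural surjection $\mathfrak g\to H$.

Without the bound $k\le n$, this is locally the Koszul complex of $h$ of the variables of a polynomial ring. It is exact for $q<h$ over any ring. So in degrees $q<h$ all cohomology comes from the last filtration step $k=n$, which the transition map kills. If $\mathfrak g=H$, only the term $k=0$ survives in degree $h$. This proves (i) and (ii).

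For the dual bundles the first page consists of the $\bigwedge^qH\otimes(\mathrm{Sym}^kH^\vee)^\vee$ with $k\le n$. Without the bound it is the dual of the Koszul resolution, which is exact except at $q=k=0$. So the cohomology in degree zero is $\mathcal O_S$. In degree one only the top quotient $k=n$ contributes. This proves (iii). $\square$

We apply the Leray spectral sequence, and filter $\Omega_X^\bullet$ by the degree in $\Omega_S^\bullet$. For every unipotent bundle $\mathcal U$ and every $q<g$ we obtain identities of pro-groups

$$H^q(X,\mathcal U\otimes\mathcal P_\bullet)=H^q(X,\mathcal U\otimes\mathcal L_\bullet)=0,\qquad H^{2g-1}_{\rm dR}(X/S_0,\mathcal L_\bullet)=0.\tag{1.1}$$

The second one refers to the absolute connection constructed in Prop. 1.3 below. Moreover, augmentation and trace give

$$H^g(X,\Omega^g_{X/S}\otimes\mathcal P_\bullet)\simeq\Gamma(S,\mathcal O_S).\tag{1.2}$$

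### 1.2 The universal property and the absolute connection

**Lemma 1.2.** *Let $\mathcal U$ be unipotent of length $n$, and let $m\ge n$. Evaluation at $1$ is an isomorphism $\pi_*\underline{\mathrm{Hom}}(\mathcal P_m,\mathcal U)\to\epsilon^*\mathcal U$. The same holds for relatively horizontal maps from $\mathcal L_m$ to a unipotent relative connection of length $n$.*

*Proof.* For $n=0$ this is Lemma 1.1 (iii). In general take a sequence $0\to\pi^*\mathcal Y\to\mathcal U\to\mathcal U'\to0$ with $\mathcal U'$ of length $n-1$. By induction every map $\mathcal P_m\to\mathcal U'$ factors through $\mathcal P_{m-1}$. By Lemma 1.1 (iii) its obstruction in $R^1\pi_*\mathcal P_m^\vee\otimes\mathcal Y$ vanishes. The five lemma gives the claim. The proof for $\mathcal L_m$ is the same. $\square$

**Proposition 1.3.**

*(i) The relative connection of $\mathcal L_n$ has a unique extension to an absolute integrable connection for which $1\in\epsilon^*\mathcal L_n$ is horizontal.*

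*(ii) Let $\mathcal U$ have an absolute integrable connection which is relatively unipotent of length $n$. A relatively horizontal map $\phi:\mathcal L_n\to\mathcal U$ is absolutely horizontal if $\phi(1)$ is horizontal.*

*Proof.* Suppose an extension as in (i) is given. In the situation of (ii), $\nabla\phi$ is a map $\mathcal L_n\to\pi^*\Omega^1_S\otimes\mathcal U$. It is relatively horizontal because $\nabla^2\phi=0$, and it kills $1$. By Lemma 1.2 it vanishes. This proves (ii). Taking $\phi=\mathrm{id}$ proves uniqueness in (i).

For existence we may now assume that $S$ is affine. Fix connections on the bundles $\mathrm{Sym}^k\mathcal H$. Over the members of an affine cover of $X$, split the filtration of $\mathcal L_n$ and lift the relative connection to absolute connections $\nabla_i$, not necessarily integrable. We choose them to respect the filtration and to induce the fixed connections on its quotients.

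The differences $\nabla_i-\nabla_j$, together with the curvatures of the $\nabla_i$ modulo $\pi^*\Omega_S^2$, form a relative Čech–de Rham $1$-cocycle with values in $\underline{\mathrm{Hom}}(\mathcal L_n,\pi^*\Omega_S^1\otimes\mathcal L_n)$. It defines an extension of relative connections

$$0\to\pi^*\Omega^1_S\otimes\mathcal L_n\to\mathcal E\to\mathcal L_n\to0.$$

The cocycle respects the filtration and vanishes on its quotients. So $\mathcal E$ is unipotent of length $n$. By Lemma 1.2 any lift of $1$ gives a horizontal splitting. Hence the cocycle is a coboundary, and the $\nabla_i$ can be corrected to a global connection $\nabla$ with curvature in $\pi^*\Omega_S^2\otimes\underline{\mathrm{End}}(\mathcal L_n)$.

Subtract from $\nabla$ the relatively horizontal map $\mathcal L_n\to\pi^*\Omega_S^1\otimes\mathcal L_n$ that sends $1$ to $\nabla1$. Then $1$ is horizontal. The curvature is still a map $\mathcal L_n\to\pi^*\Omega_S^2\otimes\mathcal L_n$. It kills $1$, and it is relatively horizontal by the Bianchi identity. So it is zero. $\square$

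In characteristic zero these are the usual logarithm sheaves [Sch, Prop. 2.4.4]. By (ii) the transition maps are horizontal.

### 1.3 The polylogarithm

Multiplication by $D$ is an automorphism of $Y_n$ and $Y_n^\natural$. So (F3) gives isomorphisms

$$\mathcal P_n\simeq[D]^*\mathcal P_n,\qquad\mathcal L_n\simeq[D]^*\mathcal L_n\tag{1.3}$$

that preserve $1$. They commute with $\iota$ by Lemma 1.2, and the second is horizontal by Prop. 1.3 (ii). Pulling back $1$ along $[D]$ therefore gives a section $1_Z$ of $\mathcal P_n|_Z$ whose image in $\mathcal L_n|_Z$ is horizontal.

**Definition 1.4.** The *polylogarithm* $\mathrm{pol}_f\in\lim_nH^{2g-1}_{\rm dR}(U/S_0,\mathcal L_n)$ is the system with residue $f\cdot1_Z$.

It is unique by (1.1). Its existence is part of Thm. 2.3.

## 2 The polylogarithm and the Poincaré bundle

We recall the relative class of Kings and Sprang, lift it to absolute forms, and show that the lift is the polylogarithm.

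### 2.1 The Kronecker class and its lift

By (1.1) and (1.2), the localization sequence gives an exact sequence of pro-groups

$$0\to H^{g-1}(U,\Omega^g_{X/S}\otimes\mathcal P_\bullet)\to H^g_Z(X,\Omega^g_{X/S}\otimes\mathcal P_\bullet)\to\Gamma(S,\mathcal O_S).$$

The last arrow sends $\delta^{\rm rel}(f1_Z)$ to $\pm\mathrm{tr}_{Z/S}f=0$.

**Definition 2.1** ([KS, §2]). The *Kronecker class* $\kappa_f\in\lim_nH^{g-1}(U,\Omega^g_{X/S}\otimes\mathcal P_n)$ is the unique system with boundary $\delta^{\rm rel}(f1_Z)$.

Along $Z$, the relative $1$-forms are identified with the conormal sheaf. So the projection $\Omega^g_X|_Z\to\Omega^g_{X/S}|_Z$ has a canonical section $\ell_Z$. It sends the relative form $dt$ to the absolute form $dt$.

**Lemma 2.2.** *There is a unique $\mathcal O_X$-linear map*

$$\Lambda:\Omega^g_{X/S}\otimes\mathcal P_{n+g}\to\Omega^g_X\otimes\mathcal P_n$$

*with $\Lambda(\eta\otimes1_Z)=\ell_Z(\eta)\otimes1_Z$ along $Z$. These maps are compatible as $n$ varies.*

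*Proof.* The bundle $\underline{\mathrm{Hom}}(\Omega^g_{X/S},\Omega_X^g)\otimes\mathcal P_n$ is unipotent of length $n+g$. By Lemma 1.2 there is a unique map with the required value along the zero section. The same lemma gives compatibility in $n$.

Since $[D]$ is étale, it identifies $[D]^*\Omega^g$ with $\Omega^g$, both for relative and for absolute forms. It also identifies the pullback of the conormal sheaf of the zero section with the conormal sheaf of $Z$. Under these identifications and (1.3), the map $[D]^*\Lambda$ has the required value along all of $Z$. By uniqueness it equals $\Lambda$. $\square$

We also write $\Lambda$ for its composite with $\iota$.

### 2.2 The algebraic description

**Theorem 2.3.**

*(i) Projection to $g$-forms identifies $\lim_n\mathbb H^{2g-1}(U,\Omega_X^{\ge g}\otimes\mathcal L_n)$ with the kernel of $\nabla$ on $\lim_nH^{g-1}(U,\Omega^g_X\otimes\mathcal L_n)$. In particular, each element $x$ of this kernel has a de Rham class $[x]$.*

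*(ii) We have $\nabla\Lambda\kappa_f=0$ and*

$$\mathrm{pol}_f=[\Lambda\kappa_f].$$

*Proof.* (i) Cohomology with supports in $Z$ vanishes below degree $g$. So for $q<g-1$ and all $p$, (1.1) gives

$$H^q(U,\Omega^p_X\otimes\mathcal L_\bullet)=H^q(X,\Omega^p_X\otimes\mathcal L_\bullet)=0.$$

Consider the spectral sequence of pro-groups with terms $E_1^{p,q}=H^q(U,\Omega_X^p\otimes\mathcal L_\bullet)$ for $p\ge g$. Its only nonzero term of total degree $2g-1$ is $E_1^{g,g-1}$. No differential arrives there, and only $d_1$ can leave it. Taking the limit gives (i).

(ii) By Lemma 2.2 the boundary of $\Lambda\kappa_f$ is $\delta(f1_Z)$. This element is closed because $f1_Z$ is horizontal. So $\nabla\Lambda\kappa_f$ has boundary zero. By (1.1) the boundary map is injective on $\lim_nH^{g-1}(U,\Omega_X^{g+1}\otimes\mathcal L_n)$. Hence $\nabla\Lambda\kappa_f=0$.

The lift of $\Lambda\kappa_f$ given by (i) has a boundary in $\mathbb H_Z^{2g}(X,\Omega_X^{\ge g}\otimes\mathcal L_n)$, and this boundary projects to $\delta(f1_Z)$. By 0.2 the class $[\Lambda\kappa_f]$ has residue $f1_Z$. $\square$

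### 2.3 Cocycles

**Proposition 2.4.** *Let $S$ be affine and $\mathcal M$ a relatively ample line bundle on $X$. Let $s_0,\dots,s_m\in\Gamma(X,\mathcal M)$ have $Z$ as their scheme of common zeros. Consider alternating families $\Phi_I\in\Gamma(X,\mathcal M^g\otimes\Omega^g_{X/S}\otimes\mathcal P_{n+1})$, indexed by $I=(i_1,\dots,i_g)$, and the linear system*

$$\sum_{j=0}^g(-1)^js_{i_j}\Phi_{i_0\dots\widehat{i_j}\dots i_g}=0,\qquad\Phi_I|_Z=f\,ds_{i_1}\wedge\dots\wedge ds_{i_g}\otimes1_Z.\tag{2.1}$$

*It has a solution. For every solution, the Čech cocycle $\Phi_I/(s_{i_1}\cdots s_{i_g})$ reduces to the $n$-th component of $\kappa_f$.*

*Proof.* Put $\mathcal F=\Omega^g_{X/S}\otimes\mathcal P_{n+1}$. Let $\mathcal K^q=\bigoplus_{|I|=q}\mathcal F\otimes\mathcal M^q$ be the Koszul complex of the $s_i$. It is exact outside $Z$. Near $Z$ it is the Koszul complex of $t_1,\dots,t_g$, tensored with an exterior algebra with zero differential. So it is exact below degree $g$, and $\underline H^g(\mathcal K)$ injects into $\mathcal K^g|_Z$.

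Locally write $s_i=\sum_ja_{ij}t_j$. Multiplying the $g\times g$ minors of $(a_{ij})$ by an extension of $f\,dt\otimes1_Z$ solves (2.1) locally. These solutions define an element $x$ of $\Gamma(X,\underline H^g(\mathcal K))=\mathbb H^g(X,\mathcal K)$.

Division by the products of the $s_i$ maps $\mathcal K$ to the augmented Čech complex, which computes cohomology with supports in $Z$. It sends $x$ to $\delta^{\rm rel}(f1_Z)$. So the image of $x$ in $H^g(X,\mathcal K^0)=\Gamma(S,\mathcal O_S)$ is $\pm\mathrm{tr}f=0$, and $x$ lifts to $\mathbb H^g(X,\mathcal K^{\ge1})$.

For $q\ge1$ the bundles $\mathcal K^q$ are acyclic, because $\mathcal F$ is unipotent and ample line bundles on abelian varieties have no higher cohomology [Mu, §16]. Hence $x$ is represented by a global cocycle, which solves (2.1).

Conversely, every solution gives a Čech class with boundary $\delta^{\rm rel}(f1_Z)$. To see this, choose locally $g$ of the $s_i$ as equations of $Z$. The class differs from the component of $\kappa_f$ by an element of $H^{g-1}(X,\mathcal F)$. That element dies at level $n$ by Lemma 1.1 (i). $\square$

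## 3 The explicit description over the complex numbers

From now on $S_0=\mathrm{Spec}\,\mathbb C$ and $S$ is connected. We express the preceding objects in coordinates, construct the Kronecker series, and prove that it represents the polylogarithm.

### 3.1 The basic objects in coordinates

Let $\tilde S$ be the universal cover of $S^{an}$, and let $\tilde X$ be the pullback of $X^{an}$. As $S$ is normal, $X$ has a polarization [Ra, XI 1.4]. Let $(d_1,\dots,d_g)$ be its type, and choose a corresponding symplectic basis $a_j,b_j$ of the period lattice. The vectors $a_j/D$ and $b_j/(Dd_j)$ span a lattice which is self-dual for $D^2$ times the polarization.

In suitable coordinates $z\in\mathbb C^g$ this larger lattice is $\Gamma_\tau=\tau\mathbb Z^g+\mathbb Z^g$, for a holomorphic map $\tau:\tilde S\to\mathbb H_g$ to Siegel space. Let $(k,l)\in\mathbb Z^{2g}$ act by $T_{k,l}:z\mapsto z+\tau k+l$. Then

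$$\tilde X=(\mathbb C^g\times\tilde S)/L$$

for a subgroup $L\subset\mathbb Z^{2g}$ of finite index. The image $Z'$ of $\Gamma_\tau$ contains the $D$-torsion. For a principal polarization, $L=D\mathbb Z^{2g}$ and $Z'$ equals the $D$-torsion.

Extended by zero, $f$ is a function on $\mathbb Z^{2g}/L$ with sum zero. So it has a finite Fourier expansion

$$f(k,l)=\sum_{(\rho,\sigma)\in[0,1)^{2g}\setminus\{0\}}\hat f(\rho,\sigma)\,\mathbf e(k\cdot\sigma-l\cdot\rho),\tag{3.1}$$

involving only characters that are trivial on $L$.

The usual uniformizations of $Y$ and $Y^\natural$ give the following models.

- A section of $\mathcal P_n^{an}$ is a polynomial $F$ in $w\in\mathbb C^g$, taken modulo degree $n+1$, with holomorphic coefficients and with $T_{k,l}^*F=\mathbf e(k\cdot w)F$ for $(k,l)\in L$.
- A section of $\mathcal L_n^{an}$ is such a polynomial $G$ in $(\alpha,\beta)\in\mathbb C^{2g}$, with $T_{k,l}^*G=\mathbf e(k\cdot\alpha+l\cdot\beta)G$. The relative connection is $d$.

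In both models the section $1$ along $z=0$ is the constant $1$. Put

$$\lambda_j=dz_j-\frac1{2\pi i}\sum_md\tau_{jm}\,\partial_{w_m},\qquad\lambda(K)=K\wedge\lambda_1\wedge\dots\wedge\lambda_g.$$

Here $K$ is any form depending on $w$, and the derivatives act on $K$. Write $dz=dz_1\wedge\dots\wedge dz_g$.

**Lemma 3.1.** *The absolute connection of $\mathcal L_n^{an}$ is $d$, and*

$$\iota(F)=\mathbf e(z\cdot\beta)\,F|_{w=\alpha-\tau\beta},\qquad\Lambda(F\,dz)=\lambda(F).$$

*At a torsion point $z=\tau a+b$, the canonical sections of 1.3 are $\mathbf e(a\cdot w)$ and $\mathbf e(a\cdot\alpha+b\cdot\beta)$.*

*Proof.* The uniqueness statements in Lemma 1.2 and Prop. 1.3 hold analytically. Indeed, they assert that certain maps of vector bundles vanish, and this can be checked on the fibres, where GAGA applies.

The connection $d$ is integrable and kills $1$. The formula for $\iota$ respects the factors of automorphy and preserves $1$ along $z=0$. For a section $F$ of $\mathcal P_n^{an}$ we have

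$$T_{k,l}^*(\lambda_jF)=\Big(\lambda_j+\sum_mk_m\,d\tau_{jm}\Big)\big(\mathbf e(k\cdot w)F\big)=\mathbf e(k\cdot w)\,\lambda_jF.$$

So $\lambda$ is a well-defined linear map, and it sends $1$ to $dz$. Uniqueness gives the first three claims.

For the same reason the isomorphisms (1.3) are the substitutions $w\mapsto Dw$ and $(\alpha,\beta)\mapsto(D\alpha,D\beta)$. This gives the last claim. $\square$

Let $t:S\to U$ be a torsion section. The canonical sections and the logarithms of the formal groups identify $t^*\mathcal P_n$ with $\bigoplus_{k\le n}\mathrm{Sym}^k\omega_Y$, and $t^*\mathcal L_n$ with $\bigoplus_{k\le n}\mathrm{Sym}^k\mathcal H$. In coordinates, $k$ is the degree in $w$ or in $(\alpha,\beta)$. Let

$$E^{(k)}\in H^{g-1}(S,\pi_*\Omega^g_{X/S}\otimes\mathrm{Sym}^k\omega_Y)$$

be the components of $t^*\kappa_f$.

**Corollary 3.2.** *The $k$-th component of $t^*\mathrm{pol}_f$ has a canonical lift to $\mathbb H^{2g-1}(S,\Omega_S^{\ge g}\otimes\mathrm{Sym}^k\mathcal H)$. The image of this lift in $H^{g-1}(S,\Omega^g_S\otimes\mathrm{Sym}^k\mathcal H)$ is the image of $E^{(k+g)}$ under the Kodaira–Spencer operator*

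$$F\,dz\mapsto\bigwedge_{j=1}^g\Big(-\frac1{2\pi i}\sum_md\tau_{jm}\,\partial_{w_m}\Big)F.$$

*Proof.* Pull back Thm. 2.3 along $t$. On $z=\tau a+b$ we have $dz_j=\sum_ma_m\,d\tau_{jm}$. This cancels the contribution of the derivatives of $\mathbf e(a\cdot w)$ in $\lambda_j(\mathbf e(a\cdot w)F)$. $\square$

### 3.2 Parallelepipeds

Fix $(\rho,\sigma)\in[0,1)^{2g}\setminus\{0\}$, and put $v_\delta=(\delta,\delta^2,\dots,\delta^g)$. If $\rho=0$, permute the entries of $v_\delta$ so that $\delta$ stands in a position $j$ with $\sigma_j\ne0$. To simplify notation we assume that $j=1$.

For $\underline\nu=(\nu_1,\dots,\nu_g)\in(\mathbb Z^g)^g$ and $r\in\mathbb R^g$, put $\chi(\underline\nu;r)=\mathrm{sgn}\det(\underline\nu)$ if

$$r+v_\delta\in\Big\{\sum x_i\nu_i:0<x_i<1\Big\}\quad\text{for all small }\delta>0.$$

Otherwise put $\chi(\underline\nu;r)=0$. This function is alternating in the $\nu_i$. For small $\delta$, the point $r+v_\delta$ avoids any given finite set of affine hyperplanes.

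**Lemma 3.3.**

*(i) Let $\nu_0,\dots,\nu_g\in\mathbb Z^g$, and let $\underline\nu^{(i)}$ be the tuple with $\nu_i$ omitted. Then*

$$\sum_{i=0}^g(-1)^i\big(\chi(\underline\nu^{(i)};r)-\chi(\underline\nu^{(i)};r-\nu_i)\big)=0.$$

*(ii) We have $\sum_{r\in\rho+\mathbb Z^g}\chi(\underline\nu;r)=\det(\underline\nu)$.*

*(iii) As long as the first coordinates of all $\nu_i$ are positive, $\chi(\underline\nu;0)$ does not depend on these coordinates.*

*Proof.* (i) The map $x\mapsto\sum x_i\nu_i$ from the boundary of $[0,1]^{g+1}$ to $\mathbb R^g$ has degree zero. Up to sign, the left side computes this degree at the generic point $r+v_\delta$.

(ii) If $\det(\underline\nu)\ne0$, the parallelepiped is a fundamental domain for a sublattice of index $|\det(\underline\nu)|$. No point $r+v_\delta$ lies on its boundary.

(iii) Call a linear form *positive* if its first nonzero coefficient is positive. Then $\chi(\underline\nu;0)\ne0$ means that $\underline\nu$ is a basis whose dual basis consists of positive forms. In that case $e_1=\sum x_i\nu_i$ with all $x_i\ge0$.

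Let $\underline\nu'$ differ from $\underline\nu$ only in its first coordinates, which are again positive. The linear map $\nu_i\mapsto\nu_i'$ is the identity modulo $e_1$, and it multiplies $e_1$ by a positive number. So it preserves the orientation and the positivity of linear forms. Hence $\chi(\underline\nu';0)=\chi(\underline\nu;0)$. By symmetry this also holds when $\chi(\underline\nu;0)=0$. $\square$

### 3.3 The Kronecker series

A theta function of order three is a series

$$s=\vartheta_a=\sum_{\nu\in\mathbb Z^g}s_\nu,\qquad s_\nu=a(\nu)\,\mathbf e\big(\tfrac16\,\nu\cdot\tau\nu+\nu\cdot z\big),\qquad a:(\mathbb Z/3)^g\to\mathbb C.$$

Its terms satisfy

$$T_{k,l}^*s_\nu=\mathbf e\big(-\tfrac32\,k\cdot\tau k-3k\cdot z\big)\,s_{\nu+3k}.\tag{3.2}$$

By Lefschetz's theorem these functions embed $\mathbb C^g/\Gamma_\tau$ in projective space [Mu, §17]. Therefore

$$\mathbb V=\{(z,\tau,[a])\in\mathbb C^g\times\mathbb H_g\times\mathbb P^{3^g-1}:\ \vartheta_a(0,\tau)=0,\ \vartheta_a(z,\tau)\ne0\}$$

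is a bundle of affine spaces over $\{(z,\tau):z\notin\Gamma_\tau\}$. On $\mathbb V$ we have the holomorphic functions $h_\nu=s_\nu/s$. They satisfy $T_{k,l}^*h_\nu=h_{\nu+3k}$.

Write $z^{(k)}=z+\tau k$ and $\underline\nu-3k=(\nu_1-3k,\dots,\nu_g-3k)$.

**Definition 3.4.** Put

$$P_k(\underline\nu)=\sum_{r\in\rho+\mathbb Z^g}\chi(\underline\nu-3k;r)\,\mathbf e(-r\cdot z^{(k)}),\qquad c(\underline\nu)=(2\pi i)^g\sum_{k\in\mathbb Z^g}\mathbf e(-k\cdot(w+\sigma))\,P_k(\underline\nu).$$

The *Kronecker series* is the $(g-1)$-form on $\mathbb V$ given by

$$K_{\rho,\sigma}=\sum_{\underline\nu}c(\underline\nu)\,h_{\nu_1}dh_{\nu_2}\wedge\dots\wedge dh_{\nu_g}.$$

For theta functions $s_1,\dots,s_g$ of order three put

$$\Phi(s_1,\dots,s_g)=\sum_{\underline\nu}c(\underline\nu)\,s_{1,\nu_1}\cdots s_{g,\nu_g}.$$

Since $c$ is alternating, $K_{\rho,\sigma}$ is the series displayed in the Overview.

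**Lemma 3.5.** *Let $(z,\tau)$ range over a compact set. There is a ball $W$ around $w=0$ with the following properties. Put $W^+=W$ if $\rho\ne0$, and $W^+=W\cap\{\mathrm{Im}\,w_1>0\}$ if $\rho=0$. The multiple series for $K_{\rho,\sigma}$ and $\Phi$ converge absolutely and locally uniformly for $w\in W^+$. Their sums extend holomorphically to $w\in W$.*

*Proof.* Let $\langle\,,\rangle$ and $\|\cdot\|$ be the inner product and norm defined by $\mathrm{Im}\,\tau$. The letter $C$ denotes constants. The terms $s_\nu$ and their first derivatives are $O(\exp(-\frac\pi3\|\nu\|^2+C\|\nu\|))$. As $\frac{2\pi}9<\frac\pi3$, it suffices to bound the series for $c(\underline\nu)$ by

$$C\exp\sum_i\Big(\frac{2\pi}9\|\nu_i\|^2+C\|\nu_i\|\Big).\tag{3.3}$$

*Step 1: the terms with $r\ne0$.* If $\chi(\underline\nu-3k;r)\ne0$, then $r=\sum x_i(\nu_i-3k)$ with $0\le x_i\le1$. Put $x=\sum x_i\in(0,g]$ and $\bar\nu=x^{-1}\sum x_i\nu_i$. Then $3k=\bar\nu-r/x$. By convexity, $x\|\bar\nu\|^2\le\sum\|\nu_i\|^2$. We also have

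$$2\langle r,\bar\nu\rangle\le\frac3{2x}\|r\|^2+\frac{2x}3\|\bar\nu\|^2.$$

It follows that

$$\log|\mathbf e(-r\cdot\tau k)|=\frac\pi3\Big(2\langle r,\bar\nu\rangle-\frac2x\|r\|^2\Big)\le\frac{2\pi}9\sum\|\nu_i\|^2-\frac\pi{6x}\|r\|^2.$$

Let $r_0>0$ be a lower bound for the norms of the nonzero elements of $\rho+\mathbb Z^g$. We have the two estimates

$$\frac{\|r\|^2}x\ge\frac{\|r\|^2}g,\qquad\frac{\|r\|^2}x=\|r\|\,\|3k-\bar\nu\|\ge r_0\Big(3\|k\|-\sum\|\nu_i\|\Big).$$

Their average gives Gaussian decay in $r$ and exponential decay in $k$. The remaining factors of the term are at most $C\exp(C\|r\|+C|w|\,\|k\|)$. So for small $w$ the sum of the absolute values is bounded by (3.3).

*Step 2: the terms with $r=0$.* These occur only for $\rho=0$. If $\chi(\underline\nu-3k;0)\ne0$, then $e_1$ lies in the closed cone spanned by the $\nu_i-3k$. So $3k+ye_1$ lies in the convex hull of the $\nu_i$ for some $y>0$.

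Let $R\ge1$ be the least number bounding the absolute values of all coordinates of the $\nu_i$. Then $3k_1\le R$, and $|3k_j|\le R$ for $j\ge2$. By Lemma 3.3 (iii), the value of $\chi$ does not depend on $k_1$ once $3k_1<-R$.

So these terms consist of $O(R^g)$ single terms and $O(R^{g-1})$ geometric series with ratio $\mathbf e(w_1+\sigma_1)$. The single terms and the initial terms of the series are $O(e^{CR})$. The series converge absolutely for $\mathrm{Im}\,w_1>0$. Since $\mathbf e(\sigma_1)\ne1$, their sums extend to a neighbourhood of $w=0$ and satisfy (3.3) there. $\square$

For fixed $k$, put $u_\nu=1-\mathbf e(-(\nu-3k)\cdot z^{(k)})$. Both $u_\nu$ and $P_k(\underline\nu)$ are functions of $z^{(k)}$ alone. Lemma 3.3 (i) says that

$$\sum_{i=0}^g(-1)^iu_{\nu_i}P_k(\underline\nu^{(i)})=0.\tag{3.4}$$

If $s(0)=0$, then $s(-\tau k)=0$ by (3.2). Hence

$$\sum_\nu u_\nu s_\nu=s(z)-\mathbf e(3k\cdot z^{(k)})\,s(-\tau k)=s(z).\tag{3.5}$$

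**Lemma 3.6.** *Fix $\tau$, and let $s_0,\dots,s_g$ be theta functions of order three that vanish at $z=0$. Then*

$$\sum_{i=0}^g(-1)^is_i\,\Phi(s_0,\dots,\widehat{s_i},\dots,s_g)=0,\qquad\Phi(s_1,\dots,s_g)\big|_{z=0}=\det\Big(\frac{\partial s_i}{\partial z_j}(0)\Big).$$

*Proof.* By analytic continuation we may assume $w\in W^+$. Put $\Phi_k=\sum_{\underline\nu}P_k(\underline\nu)\,s_{1,\nu_1}\cdots s_{g,\nu_g}$. Multiply (3.4) by $s_{0,\nu_0}\cdots s_{g,\nu_g}$, sum, and use (3.5). This gives the first identity for each $k$.

Now multiply (3.4) by $s_{1,\nu_1}\cdots s_{g,\nu_g}$ and sum over $\nu_1,\dots,\nu_g$ only. By (3.5), $u_{\nu_0}\Phi_k$ is a combination of $s_1,\dots,s_g$ with entire coefficients. So it vanishes at $z=0$.

For $k\ne0$ choose $\nu_0=4k$. Then $u_{\nu_0}(0)=1-\mathbf e(-k\cdot\tau k)$, which is nonzero because $\mathrm{Im}\,\tau$ is positive definite. Hence $\Phi_k(0)=0$.

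For $k=0$, Lemma 3.3 (ii) gives $P_0(\underline\nu)|_{z=0}=\det(\underline\nu)$. Hence

$$(2\pi i)^g\,\Phi_0(0)=\det\Big(\sum_\nu2\pi i\,\nu\,s_{i,\nu}(0)\Big)_{i=1,\dots,g},$$

and this is the Jacobian determinant. $\square$

These are the analytic counterparts of the equations (2.1). So the series solves that linear system in closed form.

### 3.4 The description of the polylogarithm

Pull $\mathbb V$ back to $\tilde S$ and divide by $L$. We obtain a bundle of affine spaces $V\to\tilde X\setminus Z'$. It is a homotopy equivalence, so closed forms on $V$ define classes on $\tilde X\setminus Z'$. With the coefficients of (3.1), put

$$K_f=\sum\hat f(\rho,\sigma)K_{\rho,\sigma},\qquad p_f=\iota\lambda(K_f)=\mathbf e(z\cdot\beta)\,\lambda(K_f)\big|_{w=\alpha-\tau\beta}.$$

Let $p_{f,n}$ be the Taylor polynomial of degree $n$ of $p_f$ at $(\alpha,\beta)=0$.

**Theorem 3.7.** *Each $p_{f,n}$ is a closed holomorphic $(2g-1)$-form on $V$ with values in $\mathcal L_n^{an}$. The pullback map*

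$$\lim_nH^{2g-1}_{\rm dR}(U/\mathbb C,\mathcal L_n)\to\lim_nH^{2g-1}_{\rm dR}(V,\mathcal L_n^{an})$$

*is injective, and it sends $\mathrm{pol}_f$ to $([p_{f,n}])_n$.*

*Proof.* We first treat $p=\iota\lambda(K)$ for a single series $K=K_{\rho,\sigma}$. Identities may be checked for $w\in W^+$, where Lemma 3.5 allows us to rearrange and differentiate the series.

*Step 1: quasi-periodicity.* Put

$$\omega_k=(2\pi i)^g\sum_{\underline\nu}P_k(\underline\nu)\,h_{\nu_1}dh_{\nu_2}\wedge\dots\wedge dh_{\nu_g}.$$

Then $K=\sum_k\mathbf e(-k\cdot(w+\sigma))\,\omega_k$. From $T_{k',l}^*h_\nu=h_{\nu+3k'}$ we get $T_{k',l}^*\omega_k=\mathbf e(-l\cdot\rho)\,\omega_{k+k'}$. With the computation in Lemma 3.1 this gives

$$T_{k,l}^*\,p=\mathbf e(k\cdot\sigma-l\cdot\rho)\,\mathbf e(k\cdot\alpha+l\cdot\beta)\,p\qquad\text{for all }(k,l)\in\mathbb Z^{2g}.\tag{3.6}$$

The characters in (3.1) are trivial on $L$. So $p_{f,n}$ is a form on $V$ with values in $\mathcal L_n^{an}$.

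*Step 2: closedness.* On the factor $\mathbf e(-k\cdot w)$, the operator $\lambda_j$ acts as multiplication by the absolute differential $dz_j^{(k)}$. Hence

$$p=\sum_k\mathbf e(-k\cdot(\alpha+\sigma))\;\mathbf e(\beta\cdot z^{(k)})\;\omega_k\wedge dz^{(k)}_1\wedge\dots\wedge dz_g^{(k)}.$$

It is enough to show that $d\omega_k\equiv0$ modulo the forms $dz_j^{(k)}$. Modulo these forms, $P_k(\underline\nu)$ and $u_\nu$ behave as constants. So

$$d\omega_k\equiv(2\pi i)^g\sum_{\underline\nu}P_k(\underline\nu)\,dh_{\nu_1}\wedge\dots\wedge dh_{\nu_g}.$$

By (3.5) we have $\sum u_\nu h_\nu=1$ on $\mathbb V$, and therefore $\sum u_\nu\,dh_\nu\equiv0$. Multiply (3.4) by $h_{\nu_0}dh_{\nu_1}\wedge\dots\wedge dh_{\nu_g}$ and sum over all $\nu_i$. The term $i=0$ gives the sum in the last display. Each term with $i\ge1$ contains the factor $\sum u_\nu\,dh_\nu$. Thus $d\omega_k\equiv0$, and $dp=0$.

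*Step 3: the residue.* We compute on a fibre, with $\tau$ fixed. There $\lambda(K)=K\wedge dz$. By Lefschetz's theorem there are theta functions $s_1,\dots,s_g$ of order three that vanish at $z=0$ and form local coordinates there.

The rule $(z,\xi)\mapsto(z,\tau,[\sum\xi_is_i])$ maps Leray's manifold $Q=\{\sum\xi_is_i(z)=1\}$ into $\mathbb V$, over a punctured neighbourhood of $0$. It pulls $h_\nu$ back to $\sum\xi_is_{i,\nu}$. As $\Phi$ is multilinear and alternating, $p$ pulls back to the form (0.1) with $t_i=s_i$ and

$$G=\mathbf e(z\cdot\beta)\,\frac{\Phi(s_1,\dots,s_g)}{\det(\partial s_i/\partial z_j)}.$$

Lemma 3.6 gives $G(0)=1$. So $p$ has residue $1$ at $z=0$.

By (3.6) and (3.1), the residue of $p_f$ at $\tau k+l$ is $f(k,l)\,\mathbf e(k\cdot\alpha+l\cdot\beta)$. By Lemma 3.1 this is $f1_Z$, extended by zero to $Z'$.

*Step 4: conclusion.* By Lemma 1.1 (ii) and GAGA on the fibres, the higher direct images on $\tilde S$ of the local systems of the $\mathcal L_n^{an}$ have zero transition maps in degrees below $2g$. So the pro-group $H^{2g-1}_{\rm dR}(\tilde X,\mathcal L_\bullet^{an})$ vanishes. By the Gysin sequence, a system of classes on $\tilde X\setminus Z'$ is determined by its residue. Step 3 now identifies $([p_{f,n}])_n$ with the pullback of $\mathrm{pol}_f$.

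An algebraic system with zero pullback has zero residue, so it vanishes by (1.1). This proves injectivity. $\square$

**Remark 3.8.** Let $g=1$. Then $P_k(\nu)=u_\nu\,\mathbf e(-\rho z^{(k)})/(1-\mathbf e(-z^{(k)}))$. By (3.5) the theta function drops out:

$$K_{\rho,\sigma}=2\pi i\sum_{k\in\mathbb Z}\mathbf e(-k(w+\sigma))\,\frac{\mathbf e(-\rho(z+\tau k))}{1-\mathbf e(-z-\tau k)}.$$

Take $f=f_D$ and $L=D\mathbb Z^2$. The functions $D\,K_f(Dz,w/D)$ and $D^2J(z,-w)-DJ(Dz,-w/D)$ have the same simple poles, the same residues [Sch, (3.3.23)], and the same factor of automorphy $\mathbf e(kw)$. For small $w\ne0$ this factor defines a nontrivial line bundle of degree zero. So the two functions are equal, and Thm. 3.7 becomes (1).

### 3.5 The failure of modularity

For $g=1$ the form $p_{f_D}$ descends to the universal family over a modular curve. We show that for $g\ge2$ no holomorphic form on $\mathbb V$ does so, already for $n=0$. The statement concerns this affine bundle only; Thm. 2.3 describes the class on $U$ itself.

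For $b,c\in\mathbb R^{g-1}$ and $d\in\mathbb R$ put

$$A=\begin{pmatrix}1_{g-1}&0\\c^t&1\end{pmatrix},\qquad B=\begin{pmatrix}0&b\\b^t&d\end{pmatrix}.$$

The substitutions $(z,\tau)\mapsto(Az,A\tau A^t+B)$ form a Heisenberg subgroup $N$ of $\mathrm{Sp}_{2g}(\mathbb R)$. Let $N_m$ be the subgroup where $b,c,d\equiv0\bmod m$. Every congruence subgroup contains some $N_m$ with $6D\mid m$. Such an $N_m$ fixes each $\vartheta_a$, so it acts on $\mathbb V$.

**Theorem 3.9.** *Let $g\ge2$, $D\ge2$ and $6D\mid m$. There is no closed holomorphic $(2g-1)$-form on $\mathbb V$ that is invariant under $D\mathbb Z^{2g}$ and $N_m$, and has residue $D^{2g}1_{D\mathbb Z^{2g}}(k,l)-1$ at each point $\tau k+l$.*

*Proof.* Suppose such a form exists. Put $\zeta=\mathbf e(1/D)$, and project the form to its component for the character $(k,l)\mapsto\zeta^{k_g}$ of $(\mathbb Z/D)^{2g}$. We obtain a closed, holomorphic, $N_m$-invariant form $p$ with $T_{k,l}^*p=\zeta^{k_g}p$ and residue $1$ at $z=0$. We compute one period of $p$ in two ways.

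*Step 1: a torus bundle.* Use real coordinates $z=\tau x+y$. The group $N$ acts linearly on $(x,y)$ and preserves $x_g$. Put $W_0=\{x_g=0\}$, $L_0=W_0\cap\mathbb Z^{2g}$ and $v=(e_g,0)$. If $\gamma\in N$ has parameters $(b,c,d)$, then

$$v-\gamma v=\big((c,0),\,(b,\ d-b\cdot c)\big).\tag{3.7}$$

This is a diffeomorphism $N\to W_0$.

Let $M=N_m\backslash N$. It is a compact oriented manifold of dimension $2g-1$, with fundamental domain $[0,m)^{2g-1}$. Let $E\supset E_0$ be the flat bundles over $M$ with fibres $\mathbb R^{2g}/L_0\supset W_0/L_0$. They have the following sections:

- the constant section $v$ of $E$;
- the section $\xi(\gamma)=\gamma v$ of $E$;
- the section $\eta=v-\xi$ of $E_0$;
- the constant section $t=(0,e_1/2)$ of $E_0$.

Map $N$ to $\mathbb H_g$ by $\gamma\mapsto\gamma\tau_0$, where $\tau_0=\mathrm{diag}(i,\dots,i,iR)$ and $R>0$. Then $p$ defines a class $\mathfrak p\in H^{2g-1}(E\setminus\mathbb Zv,\mathbb C)$.

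*Step 2: the period along $t$ is not zero.* Let $\mathfrak p_1\in H^{2g-1}(E_0,\mathbb C)$ be the pullback of $\mathfrak p$ under translation by $\xi/2$. For $j\in\mathbb Z$ put

$$G(j)=\int_M(\tfrac12\xi+j\eta)^*\mathfrak p=\int_M\eta^*[j]^*\mathfrak p_1.$$

Multiplication by $j$ acts as $j^q$ on the $q$-th row of the Leray spectral sequence of $E_0\to M$. The eigenspaces of $[2]^*$ therefore split the Leray filtration, and $[j]^*$ acts on them by powers of $j$. So $G$ is a polynomial.

We have $\frac12\xi+(j+1)\eta=v+(-\frac12\xi+j\eta)$. Hence $\zeta^{-1}G(j+1)$ is the period of $\mathfrak p$ along $-\frac12\xi+j\eta$.

Let $j\ne0$. The cylinder $\theta\xi+j\eta$, $|\theta|\le\frac12$, meets $\mathbb Zv$ exactly where $\theta=0$ and $j\eta=0$. By (3.7) there are $(m|j|)^{2g-1}$ such points. They are transversal, and their sign is $\mathrm{sgn}(j)$ times a fixed sign. Stokes' theorem and the residue of $p$ give

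$$G(j)-\zeta^{-1}G(j+1)=C\,j^{2g-1}$$

with a constant $C\ne0$. This is an identity of polynomials. Solving it, and using the partial fraction expansion of the cotangent, we find

$$G(0)=C\,\frac{d^{2g-1}}{du^{2g-1}}\,\frac1{1-\zeta^{-1}e^u}\bigg|_{u=0}=\frac{C\,(2g-1)!}{(2\pi i)^{2g}}\sum_{l\in\mathbb Z}\Big(l+\frac1D\Big)^{-2g}\ne0.$$

The cylinder $t+\theta\xi$, $0\le\theta\le\frac12$, avoids $\mathbb Zv$. So $t^*\mathfrak p=t^*\mathfrak p_1$. Since $2t=0$ and $[2]^*$ is bijective on the cohomology of $E_0$, this class equals the pullback of $\mathfrak p_1$ by the zero section. Hence

$$\int_Mt^*\mathfrak p=G(0)\ne0.$$

*Step 3: the period along $t$ is zero.* The orbit $N\tau_0$ lies in the complex manifold $\mathbb H'$ of all $\tau$ with upper left block $i1_{g-1}$. This manifold has dimension $g$. For $a,a'$ supported on $\{\nu_g\equiv0\bmod3\}$ put

$$s=\vartheta_a(0,\tau)\,\vartheta_{a'}-\vartheta_{a'}(0,\tau)\,\vartheta_a.$$

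This theta function vanishes at $z=0$, and its coefficients are $N_m$-invariant.

As $R\to\infty$, the value $s(e_1/2,\gamma\tau_0)$ tends, uniformly on $M$, to the same expression in genus $g-1$ for the period matrix $i1_{g-1}$. By Lefschetz's theorem we can choose $a,a'$ so that this limit is nonzero.

For large $R$, the map $\tau\mapsto(e_1/2,\tau,[s])$ is then a holomorphic lift of $t$ to $\mathbb V/(L_0\rtimes N_m)$, defined near $M$ in $N_m\backslash\mathbb H'$. The pullback of $p$ is a holomorphic $(2g-1)$-form on a complex manifold of dimension $g<2g-1$. So it vanishes, and $\int_Mt^*\mathfrak p=0$. This contradicts Step 2. $\square$
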